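\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vol}{vol}
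\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Small values and prime values in quadratically many variables]
{Small values of forms and prime values of pseudo-polynomials in quadratically many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Diophantine inequalities of degree $d$ in about $d^2$ variables without assuming any additive structure. Weyl differencing needs exponentially many variables in such problems. For every irreducible indefinite real form of degree $d$ in which $d(d+1)$ or more variables occur, however singular, we prove the Oppenheim conjecture, with an asymptotic formula, for almost every member of an explicit one-parameter family of twists. We also prove the analogue of the Bateman--Horn conjecture for every polynomial of degree $c\geq1$ with real exponents, provided that $c(c+1)$ or more variables carry a fractional or negative exponent in its top degree part. Both results come from a local limit theorem for the values of an analytic function at lattice points, which we obtain by an entropy argument.
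\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Small values of forms}
Let $f\in\R[x_1,\ldots,x_n]$ be a form of degree $d\geq 2$ and write $\sigma_f$ for the dimension of the complex affine variety $\nabla f=0$. Given an $n\times n$ matrix $g(\alpha)$ over $\R[\alpha]$ with non-zero determinant, we consider the one-parameter family of forms
\[
f_\alpha(\x):=f(g(\alpha)\x),\qquad(\alpha\in\R).
\]
Let $\mathcal U_\alpha\subset\R^n$ be the open set on which neither $\nabla f_\alpha$ nor $\partial f_\alpha/\partial\alpha$ vanishes. For a continuous function $w$ with compact support in $\mathcal U_\alpha$ the singular integral is the surface integral
\[
\mathfrak J_\alpha(w):=\int_{f_\alpha=0}\frac{w}{\|\nabla f_\alpha\|_2}.
\]

A basic problem about the circle method is to treat forms of no special shape in a number of variables that grows polynomially with $d$. For diagonal forms $O(d^2)$ variables are enough, by Vinogradov's mean value theorem \cite{BDG,Wooley}. For general forms one relies on Weyl differencing, and Birch's theorem \cite{Birch} asks for $n-\sigma_f>(d-1)2^d$. The refinements of Browning--Prendiville \cite{BP} and Diao--Wurzinger \cite{DW} remain exponential in $d$. Over function fields Hase-Liu \cite{HL} has recently reached a quadratic bound, by geometric methods that are not available over $\Z$.

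For inequalities one expects, as in the Oppenheim conjecture, that an indefinite irrational form in sufficiently many variables has dense values at integer points, barring degeneracies. Results of this kind are known for $f(g\x)$ when the whole matrix $g$ is random, see Athreya--Margulis \cite{AM} and Kelmer--Yu \cite{KY}. They rest on Rogers's formula, which gives no information on a curve of matrices. One-parameter families were studied by Bourgain \cite{Bourgain}, Schindler \cite{Schindler} and Ghosh--Kumaraswamy \cite{GK}, in each case for diagonal forms. Our first result deals with one-parameter families of arbitrary forms, in as many variables as appear in Vinogradov's mean value theorem.

\begin{theorem}\label{thm:forms}
Assume that we are in one of the following two situations.
\begin{enumerate}
\item The form $f$ is irreducible over $\CC$, every variable occurs in it, $n\geq d(d+1)$, and $g(\alpha)$ is diagonal with entries $\alpha^{(d+1)^i}$, $1\leq i\leq n$.
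\item We have $n-\sigma_f\geq d(d+1)+2$ and $g(\alpha)=\mathrm{Id}+\alpha M$, where the real matrix $M$ avoids a certain proper algebraic subset depending on $f$.
\end{enumerate}
Then almost every $\alpha\in\R$ has the following property. For all real $u<v$ and every continuous $w$ with compact support in $\mathcal U_\alpha$ we have, as $P\to\infty$,
\[
\sum_{\substack{\x\in\Z^n\\ u<f_\alpha(\x)\leq v}}w(\x/P)
=\big((v-u)\mathfrak J_\alpha(w)+o(1)\big)P^{n-d}.
\]
\end{theorem}

Part (1) makes no assumption on the singular locus. In that case the proof also allows one to replace $u,v$ by $uP^{d-K},vP^{d-K}$, and $P^{n-d}$ by $P^{n-K}$, for any $K\geq1$ with $K(K+1)\leq n$.

\begin{corollary}\label{cor:dense}
In the setting of Theorem~\ref{thm:forms}, suppose that $f$ has a non-singular real zero. Then $f_\alpha(\Z^n)$ is dense in $\R$ for almost every $\alpha$.
\end{corollary}

\subsection{Primes represented by pseudo-polynomials}
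Destagnol and Sofos \cite{DS} proved the Bateman--Horn conjecture for integer polynomials of degree $d\geq3$ with $n-\sigma_f>(d-1)2^{d-1}$, and found the density of square-free values when $n-\sigma_f>(d-1)2^d/3$. We study the same questions when real exponents are allowed. A \emph{pseudo-polynomial} is a finite sum
\[
F(\x)=\sum_{\ba\in\R^n}c_{\ba}\,x_1^{a_1}\cdots x_n^{a_n},\qquad(\x\in(0,\infty)^n),
\]
with real coefficients. Its degree $c$ is the largest value of $a_1+\cdots+a_n$ that occurs, and $F_0$ denotes the sum of the terms of degree $c$. We call $x_i$ a \emph{fractional variable} if it has an exponent outside $\Z_{\geq0}$ in some term of $F_0$.

Piatetski-Shapiro \cite{PS} counted the primes $\fl{x^c}$ for $1<c<12/11$. The range has often been extended but stays close to $1$, see \cite{GGL}. Large exponents have been handled for additive expressions in $x_1^c,\ldots,x_n^c$, for example by Deshouillers \cite{Desh}. We are not aware of an earlier result for general $F$ in a subexponential number of variables. The next theorem involves no random parameter.

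\begin{theorem}\label{thm:primes}
Let $F$ be a pseudo-polynomial of degree $c\geq1$ with at least $c(c+1)$ fractional variables, and let $\cB\subset(0,\infty)^n$ be a box on which $F_0$ is positive. Then there is $\delta>0$ such that, for every $A>0$ and all large $P$,
\begin{align*}
\#\{\x\in\Z^n\cap P\cB:\fl{F(\x)}\text{ is prime}\}
&=\int_{P\cB}\frac{\dd\x}{\log F_0(\x)}+O_A\Big(\frac{P^n}{(\log P)^A}\Big),\\
\#\{\x\in\Z^n\cap P\cB:\fl{F(\x)}\text{ is square-free}\}
&=\frac{6}{\pi^2}\vol(\cB)P^n+O(P^{n-\delta}).
\end{align*}
Moreover, all but $O(N^{1-\delta})$ of the positive integers up to $N$ equal $\fl{F(\x)}$ for some $\x\in\N^n$.
\end{theorem}

\subsection{A local limit theorem}
Let $\Phi$ be real analytic on a neighbourhood of a box. Its \emph{gradient rank} is
\[
\rho(\Phi):=\max_{\ell}\ \dim\operatorname{span}\{\nabla\Phi(\xi):\xi\in\ell\},
\]
where $\ell$ runs over the line segments in the box. To accommodate terms of lower order we allow small perturbations. Let $\cB$ be a box inside the interior of a box $\cB'$, and let $\Phi$ be analytic near $\cB'$. For $P\geq1$ let $\Phi_P:\cB'\to\R$ be smooth. We assume that there is $\kappa>0$ such that, for every multi-index $\beta$,
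\begin{equation}\label{eq:pert}
\sup_{\cB'}|\partial^\beta(\Phi_P-\Phi)|\ll_\beta P^{-\kappa},
\qquad\text{and we put}\quad F_P(\x):=P^K\Phi_P(\x/P).
\end{equation}
The following is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $K\geq1$ be real, assume \eqref{eq:pert}, and suppose that
\[
\rho(\Phi)\geq K(K+1).
\]
Then there is $\delta>0$ such that
\[
\sum_{m\in\Z}\Big|\#\{\x\in\Z^n\cap P\cB:\fl{F_P(\x)}=m\}-\vol\{\x\in P\cB:\fl{F_P(\x)}=m\}\Big|\ll P^{n-\delta}.
\]
\end{theorem}

A general analytic function has $\rho(\Phi)=n$. The theorem then says that the first $\sqrt n-1$ digits of $\Phi(\x/P)$ in base $P$ are distributed as if $\x$ were a continuous variable. Counting the lattice points shows that this cannot hold for more than $n$ digits.

The proof uses no exponential sums. To describe $\Phi$ with accuracy $P^{-b}$ on a segment of length $P^{-s}$ one needs $\sum_{j\geq0}\max(b-js,0)$ digits of its Taylor coefficients. We want all these digits to be independent, in the sense of entropy, when $s$ is near $1$ and $b$ is near $K$. We show that one may lengthen the segment and lower the accuracy, keeping the number of digits fixed, without increasing the entropy. This ends with about $K^2$ coefficients and at most one digit of each, and there the inverse function theorem applies.

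Several ingredients are borrowed. The Brascamp--Lieb inequality for the osculating spaces of the moment curve, verified by Wronskians, appears in the work of Bourgain, Demeter and Guth \cite{BDG}. The entropy form of Brascamp--Lieb inequalities is due to Carlen and Cordero-Erausquin \cite{CC}. Cutting an entropy into layers and projecting each layer follows Hochman--Shmerkin \cite{HS} and, for anisotropic boxes, B\'enard--He \cite{BH}.

\begin{remark}\label{rem:limit}
We fall short of the goal of treating a fixed polynomial with integer coefficients. A polynomial of degree $d$ has gradient rank at most $d$, so Theorem~\ref{thm:main} reaches at most about $\sqrt d$ of its $d$ digits. In particular, we do not lower the number of variables in the theorems of \cite{Birch} and \cite{DS} themselves. Our argument also gives no explicit value of $\delta$.
\end{remark}

\begin{notation}
Boxes are compact, have non-empty interior and have sides parallel to the axes. We write $t_+=\max(t,0)$ and $\partial_\y=\y\cdot\nabla$. The integer part of a vector is taken coordinatewise and $|\cdot|$ is the supremum norm. Implied constants may depend on all data other than $P$, and $o(1)$ refers to $P\to\infty$. We often use the standard sublevel estimate (see \cite{CCW}): if $W$ is analytic near a box $\cB$ and not identically zero, then there is $\theta>0$ with
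\begin{equation}\label{eq:sublevel}
\vol\{\xi\in\cB:|W(\xi)|\leq\lambda\}\ll\lambda^\theta,\qquad(\lambda>0).
\end{equation}
\end{notation}

\section{The proof of Theorem~\ref{thm:forms}}

Theorem~\ref{thm:main} is assumed in this section and the next, and is proved in \S\ref{s:main}.

\subsection{Preliminary lemmas}
For $\Phi$ analytic on a connected open set, let $R(\xi,\y)$ be the span of the vectors $\nabla\partial_\y^j\Phi(\xi)$, $j\geq0$. By Taylor expansion, this is the span of $\nabla\Phi$ along any segment through $\xi$ with direction $\y$. Hence
\begin{equation}\label{eq:rank}
\rho(\Phi)=\max_{\xi,\y}\dim R(\xi,\y).
\end{equation}
Minors formed from these vectors are analytic in $(\xi,\y)$. The maximum is therefore attained on a dense open set, and $\rho(\Phi)$ is the same for all boxes in the domain.

For $\x,\y\in\CC^n$ consider the linear map
\begin{equation}\label{eq:map}
\CC^n\to\CC[t,\alpha],\qquad \hh\mapsto\hh\cdot\nabla f_\alpha(\x+t\y).
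\end{equation}
Its largest rank is attained on a Zariski open set of pairs $(\x,\y)$, and we denote it by $\rho(f,g)$.

\begin{lemma}\label{lem:families}
We have $\rho(f,g)=n$ in case $(1)$ of Theorem~\ref{thm:forms}. In case $(2)$ we have $\rho(f,g)\geq d(d+1)$ for all $M$ outside a proper algebraic subset.
\end{lemma}

\begin{proof}
In case (1) distinct monomials of $f$ are multiplied by distinct powers of $\alpha$. If $\hh$ is in the kernel of \eqref{eq:map}, then each monomial $x_1^{a_1}\cdots x_n^{a_n}$ of $f$ gives $\sum_i a_ih_i/(x_i+ty_i)=0$. For general $\x,\y$ the poles are distinct, so $h_i=0$ whenever $a_i\neq0$. Every variable occurs in $f$, hence $\hh=0$.

In case (2) it is enough to find one complex triple $(\x,\y,M)$ for which the rank is at least $d(d+1)$. Let $\mathcal V$ be the $d^2$-dimensional space of polynomials of degree less than $d$ in each of $t$ and $\alpha$. For $Z=(\z_1,\ldots,\z_4)\in\CC^{4n}$ put $Z(t,\alpha)=\z_1+t\z_2+\alpha\z_3+\alpha t\z_4$. We claim that
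\[
L_Z:\CC^n\to\mathcal V,\qquad\hh\mapsto\hh\cdot(\nabla f)(Z(t,\alpha)),
\]
is onto for general $Z$. Given a non-zero linear form $\lambda$ on $\mathcal V$, let $C_\lambda$ be the cone of those $Z$ with $\lambda\circ L_Z=0$. The $(d-1)$-th powers of the polynomials $q=(a+bt)(a'+b'\alpha)$ span $\mathcal V$, so one of them has $\lambda(q^{d-1})\neq0$. The $Z$ with $Z(t,\alpha)=q\z$ for some $\z\in\CC^n$ form a subspace of dimension $n$. It meets $C_\lambda$ in the set $\nabla f(\z)=0$. Thus $C_\lambda$ has codimension at least $n-\sigma_f\geq d^2$. As $\lambda$ moves in a projective space of dimension $d^2-1$, the claim follows.

Fix such a $Z$ with $\z_1,\z_2$ independent. A general subspace $U$ of dimension $d^2$ is mapped bijectively by $L_Z$ and meets $\langle\z_1,\z_2\rangle$ trivially. Since $n\geq d^2+d+2$, there are $\hh_1,\ldots,\hh_d$ that are independent modulo $U+\langle\z_1,\z_2\rangle$. Choose $M$ such that
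\[
M\z_1=\z_3,\quad M\z_2=\z_4,\quad MU=0,\quad L_Z(M\hh_i)=\alpha^{d-1}t^{i-1}\quad(1\leq i\leq d).
\]
For $(\x,\y)=(\z_1,\z_2)$ the map \eqref{eq:map} is $\hh\mapsto L_Z(\hh)+\alpha L_Z(M\hh)$. Its image contains $\mathcal V$, and hence also the $d$ monomials $\alpha^dt^{i-1}$.
\end{proof}

A reducible form has $n-\sigma_f\leq2$, so $f$ is irreducible over $\CC$ in both cases. By a \emph{chart} we mean a box $\cB$ and a compact interval $I$, both with rational vertices, with two properties:
\begin{itemize}
\item none of $\det g(\alpha)$, $\nabla f_\alpha(\xi)$ and $\partial f_\alpha(\xi)/\partial\alpha$ vanishes for $(\xi,\alpha)\in\cB\times I$;
\item for each $\xi\in\cB$ the equation $f_\alpha(\xi)=0$ has a solution $\alpha=A(\xi)$ in the interior of $I$.
\end{itemize}
This solution is unique, the function $A$ is analytic near $\cB$, and $\nabla A$ is a non-zero multiple of $\nabla f_\alpha(\xi)$ at $\alpha=A(\xi)$.

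\begin{lemma}\label{lem:implicit}
In every chart we have $\rho(A)\geq\rho(f,g)$.
\end{lemma}

\begin{proof}
The complex variety $\mathcal H$ given by $f_\alpha(\x)=0$ and $\det g(\alpha)\neq0$ is isomorphic to the product of $\{f=0\}$ with an open subset of the line. It is therefore irreducible. Its projection to the $\x$-space is dominant because the image contains $\cB$. By Bertini's theorem \cite[\S6]{Jou}, the curve
\[
\mathcal C=\{(t,\alpha):(\x+t\y,\alpha)\in\mathcal H\}
\]
is irreducible for general $(\x,\y)$. Since $f$ is square-free, a general pair also has the property that $f_\alpha(\x+t\y)$ has $d$ distinct roots $t$ for all but finitely many $\alpha$. Pick a real pair with both properties, with $\x$ interior to $\cB$, for which \eqref{eq:map} has rank $\rho(f,g)$.

Suppose that $\hh\cdot\nabla A(\x+t\y)=0$ for all small $t$. Then the polynomial $\hh\cdot\nabla f_\alpha(\x+t\y)$ vanishes at infinitely many points of $\mathcal C$, and so on all of $\mathcal C$. Its degree in $t$ is less than $d$, hence it is zero. Thus $\hh$ lies in the kernel of \eqref{eq:map}, as required.
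\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:forms}}
We work with any $K\geq1$ such that $K(K+1)\leq\rho(f,g)$. Lemma~\ref{lem:families} permits $K=d$.

\subsubsection{First step}
Fix a chart and $q\in\N$. By Lemma~\ref{lem:implicit} we may apply Theorem~\ref{thm:main} to $\Phi_P=\Phi=qA$. We may also remove any faces of $\cB$, because they carry $O(P^{n-1})$ lattice points. Let $\mathcal E_P(m)$ be the $m$-th term of the sum in that theorem. For each $k\in\Z$ we have
\[
P^{K-n}\int_\R\mathcal E_P(\fl{qP^K\alpha}+k)\,\dd\alpha\ll P^{-\delta}.
\]
The right side is summable over $P_j:=\exp(\sqrt j)$. Hence almost every $\alpha$ satisfies
\[
\mathcal E_{P_j}(\fl{qP_j^K\alpha}+k)=o(P_j^{n-K})
\]
for all of the countably many charts, choices of faces, $q$ and $k$. Fix such an $\alpha$ with $\det g(\alpha)\neq0$.

\subsubsection{Second step}
Take a chart with $\alpha\in I$. Push the counting measure on $\Z^n\cap P\cB$ and Lebesgue measure on $P\cB$ forward to $\cB\times\R$ by
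\[
\x\mapsto\big(\x/P,\ P^K(\alpha-A(\x/P))\big),
\]
and multiply both by $P^{K-n}$. Call the resulting measures $\mu_P$ and $\nu_P$. Since $\nabla A$ does not vanish, $\nu_P(\cB\times I')\ll|I'|$ for all intervals $I'$.

A bounded interval $I'$ is covered by $O_q(1)$ of the intervals of length $1/q$ on which $\fl{qP^KA}$ is constant, and all but two of these lie in $I'$. As $q$ is arbitrary, the first step shows that $\mu_{P_j}-\nu_{P_j}$ tends to $0$ on the product of $I'$ with any rational sub-box of $\cB$, with or without faces. By uniform approximation it tends to $0$ on every continuous function of compact support.

\subsubsection{Third step}
On $\cB$ we can write $f_\alpha(\xi)=(\alpha-A(\xi))D(\xi)$ with $D$ continuous and nowhere zero. Let $w$ be supported in the interior of $\cB$ and let $\psi$ be continuous with compact support in $\R$. The second step applied to $w(\xi)\psi(D(\xi)r)$, together with the coarea formula, yields
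\begin{equation}\label{eq:smooth}
P^{K-n}\sum_{\x\in\Z^n}w(\x/P)\,\psi\big(P^{K-d}f_\alpha(\x)\big)\longrightarrow\mathfrak J_\alpha(w)\int_\R\psi
\end{equation}
along $P=P_j$. A general $P$ equals $\vartheta P_j$ with $\vartheta\to1$. This replaces $w(\xi)\psi(r)$ by $w(\xi/\vartheta)\psi(\vartheta^{K-d}r)$, which converges to it uniformly with supports in a fixed compact set. So \eqref{eq:smooth} holds as $P\to\infty$.

A compact subset of $\mathcal U_\alpha$ is covered by the interiors of finitely many charts with $\alpha\in I$ and by the set $f_\alpha\neq0$. A weight supported in the latter set contributes nothing for large $P$. A partition of unity now extends \eqref{eq:smooth} to every $w$ in the theorem. Finally we may assume $w\geq0$ and approximate the indicator function of $(u,v]$ from above and below by $\psi$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
If $\det g(\alpha)\neq0$, then the non-singular real zeros of the irreducible form $f_\alpha$ are Zariski dense in $f_\alpha=0$. One of them lies in $\mathcal U_\alpha$ unless $\partial f_\alpha/\partial\alpha$ is proportional to $f_\alpha$. If this happened for infinitely many $\alpha$, then all the $f_\alpha$ would be multiples of one form and we would have $\rho(f,g)\leq d$. Hence for all but finitely many $\alpha$ there is $w\geq0$ with $\mathfrak J_\alpha(w)>0$.
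\end{proof}

\section{The proof of Theorem~\ref{thm:primes}}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:fractional}
The gradient rank of $F_0$ is at least the number of fractional variables.
\end{lemma}

\begin{proof}
Let $x_i$ be fractional. Write $F_0=\sum_e x_i^eG_e$, where the $G_e$ are non-zero pseudo-polynomials in the other variables, and let $a$ be the least exponent $e\notin\Z_{\geq0}$. Take $\y\in(0,\infty)^n$ and a point $\z$ with $z_i=0$, with its other coordinates positive, and with $G_a(\z)\neq0$.

For small $t>0$ each $\partial_lF_0(\z+t\y)$ is a finite sum of real powers of $t$ multiplied by convergent power series. If $l\neq i$, every exponent that arises is in $\Z_{\geq0}$ or is at least $a$. In particular $t^{a-1}$ does not arise. If $l=i$, the coefficient of $t^{a-1}$ is $ay_i^{a-1}G_a(\z)\neq0$. So any $\hh$ orthogonal to $\nabla F_0$ along the ray has $h_i=0$. In other words, the $i$-th basis vector $\mathbf e_i$ lies in $R(\xi,\y)$ for all $(\xi,\y)$ in a non-empty open set.

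On this set all minors of order $\rho(F_0)+1$ formed from $\mathbf e_i$ and the vectors $\nabla\partial_\y^jF_0(\xi)$ vanish. They therefore vanish identically. It follows that $\mathbf e_i\in R(\xi,\y)$ at every point where the maximum in \eqref{eq:rank} is attained. This holds for all fractional variables at once.
\end{proof}

The next lemma does not depend on Theorem~\ref{thm:main} and will be used again in its proof.

\begin{lemma}\label{lem:parts}
Assume \eqref{eq:pert} with $\Phi$ non-constant. There is $\theta>0$ with the following property. Let $0<\epsilon\leq1$ and let $\psi$ be measurable on the interval $F_P(P\cB)$, with $|\psi|\leq2$ and with integral at most $\epsilon P^K$ in modulus over each subinterval. Then, uniformly in $\epsilon$ and $\psi$,
\[
\int_{P\cB}\psi(F_P(\x))\,\dd\x\ll P^n(\epsilon^\theta+P^{-\theta}).
\]
\end{lemma}

\begin{proof}
Choose $i$ with $\partial_i\Phi$ not identically zero and let $\lambda=\max(\epsilon^{1/3},P^{-\kappa})$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and put $\omega=\chi(\partial_i\Phi_P/\lambda)$. By \eqref{eq:sublevel}, we have $\omega=1$ outside a set whose volume is at most a constant times a positive power of $\lambda$. Let $\Psi$ be a primitive of $\psi$ with $|\Psi|\leq\epsilon P^K$. Integration by parts gives
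\[
\int_\cB\omega\,\psi(P^K\Phi_P)=P^{-K}\int_\cB\frac{\omega}{\partial_i\Phi_P}\,\partial_i\big(\Psi(P^K\Phi_P)\big)\ll\epsilon\lambda^{-2}\leq\epsilon^{1/3}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:primes}}
Take $K=c$, $\Phi=F_0$ and $\Phi_P(\xi)=P^{-c}F(P\xi)$, so that $F_P=F$. Then \eqref{eq:pert} holds, and Lemma~\ref{lem:fractional} shows that Theorem~\ref{thm:main} applies. Up to $O(P^{n-\delta})$, the two counting functions are thus equal to the corresponding volumes. We evaluate these by applying Lemma~\ref{lem:parts} to
\[
\psi(r)=\mathbf 1_{\fl r\text{ prime}}-\frac1{\log r}\qquad\text{and}\qquad\psi(r)=\mu^2(\fl r)-\frac6{\pi^2}.
\]
In the first case the prime number theorem allows $\epsilon=(\log P)^{-B}$ for any $B$. In the second we may take $\epsilon\ll P^{-c/2}$. Since $\log F=\log F_0+O(P^{-\kappa})$ on $P\cB$, both asymptotic formulas follow.

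Euler's identity shows that $\nabla F_0\neq0$ on $\cB$. Hence there are $0<u<v$ such that $\vol\{\x\in P\cB:\fl{F(\x)}=m\}\gg P^{n-c}$ for all integers $m\in[uP^c,vP^c]$, once $P$ is large. By Theorem~\ref{thm:main}, only $O(P^{c-\delta})$ of these integers are not represented. Summing over $P$ in a geometric progression and reducing $\delta$ gives the last assertion. \qed

\section{The proof of Theorem~\ref{thm:main}}\label{s:main}

\subsection{First steps}
Put $J=\rho(\Phi)$. After a permutation of the variables, the functions $\partial_1\Phi,\ldots,\partial_J\Phi$ are linearly independent on some segment. Their Wronskian
\[
W(\xi,\y):=\det\big(\partial_\y^j\partial_i\Phi(\xi)\big)_{0\leq j<J,\ 1\leq i\leq J}
\]
is then not identically zero. It is a polynomial in $\y$, so we can fix $\y\in\Z^n$ such that $W(\cdot,\y)$ is not identically zero. For $0<s\leq1$ and $b\in\R$ define
\[
a_j(\x):=\frac{(\partial_\y^j\Phi_P)(\x/P)}{j!},\qquad
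Z_{s,b}(\x):=\big(P^{b-js}a_j(\x)\big)_{0\leq j<b/s},\qquad
S(s,b):=\sum_{j\geq0}(b-js)_+.
\]
Each $a_j$ is $O_j(1)$, so $\fl{Z_{s,b}}$ takes $O(P^{S(s,b)})$ values.

For bounded real random vectors $U,V$ we write $H(U)$ for the Shannon entropy of $\fl U$, and $H(U\mid V)$ for the entropy of $\fl U$ given $\fl V$. We say that $V$ \emph{controls} $U$ if each value of $\fl V$ leaves $O(1)$ possibilities for $\fl U$. In that case $H(U\mid V)=O(1)$. Hence $H(U)\leq H(V)+O(1)$, and $H(U'\mid U)\geq H(U'\mid V)-O(1)$ for any $U'$.

Let $X=X_P$ be random points of $\Z^n$, defined for a sequence of $P$ tending to infinity. We call $X$ \emph{admissible} if $X/P$ always lies within $o(1)$ of $\cB$ and
\[
\max_{\x}\Pr(X=\x)\leq P^{-n+o(1)}.
\]
Allowing non-uniform $X$ is what will produce a power saving. Set
\[
E(s,b):=\inf_{X\text{ admissible}}\ \liminf_{P\to\infty}\frac{H(Z_{s,b}(X))}{\log P}.
\]
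Clearly $0\leq E\leq S$. Comparing the coordinates of $Z_{s,b}$ and $Z_{s',b'}$ one at a time, we find that
\[
|E(s,b)-E(s',b')|\leq\sum_{j\geq0}\big|(b-js)_+-(b'-js')_+\big|,
\]
so $E$ is continuous. The heart of the proof is the following statement.

\begin{proposition}\label{prop:entropy}
If $0<b\leq Js$ and $S(s,b)\leq(J+1)/2$, then $E(s,b)=S(s,b)$.
\end{proposition}

\subsection{The range $b\leq1$}

\begin{lemma}\label{lem:base}
If $0<b\leq\min(1,Js)$, then $E(s,b)=S(s,b)$.
\end{lemma}

\begin{proof}
Let $X$ be admissible and fix $0<\eta<\min(\kappa,1/2)$. Let $\mathcal G$ be the set of $\x\in\Z^n\cap P\cB'$ with $|W(\x/P,\y)|\geq P^{-\eta}$. By \eqref{eq:sublevel} it omits $O(P^{n-\theta\eta})$ lattice points, so $\Pr(X\in\mathcal G)=1-o(1)$.

Put $\ba=(a_0,\ldots,a_{J-1})$. At a point of $\mathcal G$, the Jacobian matrix of $P\ba$ with respect to $x_1,\ldots,x_J$ has bounded entries and determinant $\gg P^{-\eta}$ in modulus. Suppose that $\x,\x'\in\mathcal G$ have the same last $n-J$ coordinates and that $|\x-\x'|\leq P^{1-2\eta}$. Taylor's theorem gives
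\[
|\x-\x'|\ll P^\eta\big(P|\ba(\x)-\ba(\x')|+P^{-2\eta}|\x-\x'|\big),
\]
whence $|\x-\x'|\ll P^{1+\eta}|\ba(\x)-\ba(\x')|$. Cutting $P\cB'$ into $O(P^{2n\eta})$ cubes, we deduce that $O(P^{n-J+3n\eta})$ points of $\mathcal G$ have $\ba(\x)$ in any given cube of side $1/P$.

Since $b\leq1$ and $b/s\leq J$, each value of $\fl{Z_{s,b}}$ confines $\ba$ to $O(P^{J-S(s,b)})$ such cubes. Conditionally on $X\in\mathcal G$, each value therefore has probability at most $P^{-S(s,b)+3n\eta+o(1)}$. This gives $E(s,b)\geq S(s,b)-3n\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{An inequality for Taylor coefficients}
We identify a real polynomial $G$ of degree less than $N$ with its vector of coefficients in $\R^N$. For $1\leq m\leq N$ and $t\in\R$ let
\[
\pi_t^mG:=\big(G^{(j)}(t)/j!\big)_{0\leq j<m}.
\]

\begin{lemma}\label{lem:BL}
Let $N\in\N$ and $k=N^3$. There is a non-zero $Q\in\R[t_1,\ldots,t_k]$ such that, for all $1\leq m\leq N$, all $\bt\in[0,1]^k$ with $Q(\bt)\neq0$, and every bounded random $G\in\R^N$,
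\[
\frac1k\sum_{i=1}^kH(\pi_{t_i}^mG)\geq\frac mNH(G)-O_N\big(\log(2+|Q(\bt)|^{-1})\big).
\]
\end{lemma}

\begin{proof}
It suffices to find one $Q$ for each $m$ and take the product. The case $m=N$ is clear because $\pi_t^N$ has a bounded inverse. Let $m<N$, and put $p=N/(mk)$ and $\pi_i=\pi_{t_i}^m$. Let $C(\bt)$ be the best constant in the Brascamp--Lieb inequality
\begin{equation}\label{eq:BL}
\int_{\R^N}\prod_{i=1}^k(\varphi_i\circ\pi_i)^p\leq C(\bt)\prod_{i=1}^k\Big(\int_{\R^m}\varphi_i\Big)^p,\qquad(\varphi_i\geq0).
\end{equation}
The maps $\pi_i$ are onto and $kpm=N$. In this situation Bennett, Carbery, Christ and Tao \cite{BCCT} proved that $C(\bt)$ is finite if and only if $p\sum_i\dim\pi_i(U)\geq\dim U$ for all subspaces $U\subset\R^N$.

Let $U$ have dimension $u$ with $0<u<N$. The Wronskian of a basis of $U$ is a non-zero polynomial of degree less than $N^2$. Away from its zeros $\pi_t^u$ is bijective on $U$, so that $\dim\pi_t^m(U)=\min(u,m)$. If the $t_i$ are distinct we obtain
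\[
p\sum_i\dim\pi_i(U)\geq\Big(1-\frac1N\Big)\frac Nm\min(u,m)=\frac{(N-1)u}{\max(u,m)}\geq u.
\]
Thus $C(\bt)$ is finite whenever the $t_i$ are distinct.

By Lieb's theorem \cite{Lieb}, $C(\bt)^2$ is the supremum of $\prod_i(\det A_i)^p/\det(p\sum_i\pi_i^*A_i\pi_i)$ over positive definite matrices $A_i$. As $p$ is rational, the Tarski--Seidenberg theorem shows that $C$ is a semialgebraic function. It therefore satisfies an equation $\sum_{l\leq L}q_l(\bt)C(\bt)^l=0$ with real polynomials $q_l$ and $q_L\neq0$, where necessarily $L\geq1$. Hence $C(\bt)\ll1+|Q(\bt)|^{-1}$ on $[0,1]^k$, with $Q=q_L\prod_{i<j}(t_i-t_j)$.

It remains to pass to entropies. Let $p_i$ be the law of $\fl{\pi_iG}$. Put $\varphi_i(\mathbf v)=\sum_{|\z-\mathbf v|\leq C_1}p_i(\z)$, with $C_1=C_1(N)$ so large that $\varphi_i(\pi_iG')\geq p_i(\fl{\pi_iG})$ whenever $\fl{G'}=\fl G$. For $\z\in\Z^N$ let $\omega(\z)$ be the infimum of $\prod_i(\varphi_i\circ\pi_i)^p$ on $\z+[0,1)^N$. Then \eqref{eq:BL} gives $\sum_\z\omega(\z)\ll C(\bt)$, and Gibbs's inequality yields
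\[
H(G)\leq\mathbb E\big[-\log\omega(\fl G)\big]+\log\sum_\z\omega(\z)\leq p\sum_iH(\pi_iG)+\log C(\bt)+O(1).
\]
Multiplying by $m/N$ finishes the proof.
\end{proof}

\subsection{Passing to longer segments}

\begin{lemma}\label{lem:step}
Let $0<\epsilon<s\leq1$ and let $N\in\N$ satisfy $b\leq N(s-\epsilon)$. Then
\[
E(s,b)\geq\frac1N\sum_{r=0}^{N-1}E(s-\epsilon,b-r\epsilon).
\]
\end{lemma}

\begin{proof}
Let $X$ be admissible, and put $s'=s-\epsilon$ and $L=\fl{P^{1-s'}}$. Let $T$ be uniform on $\{0,\ldots,L-1\}$ and independent of $X$. Then $Y=X-T\y$ is admissible, and
\[
H(T\mid Y)=H(X)+H(T)-H(Y)\geq\log L-o(\log P).
\]
Take $k$ and $Q$ from Lemma~\ref{lem:BL}. Let $\bT=(T_1,\ldots,T_k)$ consist of copies of $T$ that are conditionally independent given $Y$. Each point $X_i=Y+T_i\y$ has the same law as $X$, and
\begin{equation}\label{eq:T}
k\log L\geq H(\bT)\geq H(\bT\mid Y)\geq k\log L-o(\log P).
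\end{equation}
This has two consequences. First, the mutual information of $Y$ and $\bT$ is $o(\log P)$. Secondly, put $\tau_i=T_iP^{s'-1}\in[0,1]$ and fix $\eta>0$. By \eqref{eq:sublevel}, the inequality $|Q(\tau_1,\ldots,\tau_k)|<P^{-\eta}$ holds for $O(L^kP^{-\eta'})$ values of $\bT$, for some $\eta'>0$. By \eqref{eq:T}, this event has probability $o(1)$.

For $0\leq r<N$ consider the random polynomial and the random vectors
\[
G_r(\tau):=P^{b-r\epsilon}\sum_{j<N}a_j(Y)P^{-js'}\tau^j,\qquad V_{i,r}:=\pi_{\tau_i}^{r+1}G_r.
\]
Since $b\leq Ns'$, the coefficients of $G_r$ include all coordinates of $Z_{s',b-r\epsilon}(Y)$. Put $h_r=H(G_r\mid\bT)$ for $r<N$ and $h_N=0$. The bound on the mutual information gives
\begin{equation}\label{eq:hr}
h_r\geq\big(E(s',b-r\epsilon)-o(1)\big)\log P,\qquad(0\leq r<N).
\end{equation}

For $j\leq r<N$, Taylor's theorem shows that
\[
\frac{G_r^{(j)}(\tau_i)}{j!}=P^{b-r\epsilon}\big(P^{-js'}a_j(X_i)+O(P^{-Ns'})\big)=P^{-(r-j)\epsilon}\cdot P^{b-js}a_j(X_i)+O(1).
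\]
Here $P^{b-js}a_j(X_i)$ is either a coordinate of $Z_{s,b}(X_i)$ or is $O(1)$. So $Z_{s,b}(X_i)$ controls $V_{i,0},\ldots,V_{i,N-1}$. On the other hand, $(G_{r+1},\bT)$ controls $V_{i,r+1},\ldots,V_{i,N-1}$. Set $G_N=0$. By the chain rule,
\begin{align*}
H(Z_{s,b}(X))&\geq\sum_{r<N}H(V_{i,r}\mid V_{i,r+1},\ldots,V_{i,N-1},\bT)-O(1)\\
&\geq\sum_{r<N}H(V_{i,r}\mid G_{r+1},\bT)-O(1).
\end{align*}
We average over $i$ and apply Lemma~\ref{lem:BL}, with $m=r+1$, to the law of $G_r$ given $\fl{G_{r+1}}$ and $\bT$. All the entropies are $O(\log P)$, so the values of $\bT$ with $|Q|<P^{-\eta}$ cost $o(\log P)$. As $H(G_r\mid G_{r+1},\bT)\geq h_r-h_{r+1}$, we arrive at
\[
H(Z_{s,b}(X))\geq\sum_{r<N}\frac{r+1}N(h_r-h_{r+1})-\big(O_N(\eta)+o(1)\big)\log P.
\]
The sum equals $N^{-1}\sum_{r<N}h_r$. Now use \eqref{eq:hr} and let $\eta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
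Let $N\in\N$ and suppose that $0<b<Ns$. Put $\lambda=s-b/N$, so that $0<\lambda<s$. We apply Lemma~\ref{lem:step} $l$ times in succession with $\epsilon=\lambda/l$. This is allowed because the first coordinate never falls below $s-\lambda$ and the second never exceeds $b$. We obtain
\[
E(s,b)\geq\mathbb E\Big[E\Big(s-\lambda,\ b-\lambda\,\frac{r_1+\cdots+r_l}l\Big)\Big],
\]
where $r_1,\ldots,r_l$ are independent and uniform on $\{0,\ldots,N-1\}$. The law of large numbers and the continuity of $E$ give
\begin{equation}\label{eq:flow}
E(s,b)\geq E\big(s-\lambda,\ b-\tfrac12(N-1)\lambda\big).
\end{equation}

In the sector $(N-1)s\leq b\leq Ns$ we have $S(s,b)=N\big(b-\frac12(N-1)s\big)$. The move in \eqref{eq:flow} stays in this sector, preserves $S$, and multiplies $Ns-b$ by $(N-1)/(2N)$. We iterate it and use continuity. It follows that $E(s,b)$ is at least the value of $E$ at the point of the ray $b=Ns$ with the same $S$.

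That point lies in the next sector, where we repeat the argument. We finally reach the point of the ray $b=Js$ with the same $S$. There $b=2S/(J+1)\leq1$, and so $E=S$ by Lemma~\ref{lem:base}.
\end{proof}

\begin{corollary}\label{cor:tail}
Let $(s,b)$ be as in Proposition~\ref{prop:entropy} and let $\eta>0$. Call $\x\in\Z^n\cap P\cB$ crowded if more than $P^{n-S(s,b)+\eta}$ points of $\Z^n\cap P\cB$ share its value of $\fl{Z_{s,b}}$. Then there is $\gamma>0$ such that the number of crowded points is $O(P^{n-\gamma})$.
\end{corollary}

\begin{proof}
Otherwise there are $P^{n-o(1)}$ crowded points along a sequence of $P$, and a uniformly chosen crowded point $X$ is admissible. But $\fl{Z_{s,b}(X)}$ takes $O(P^{S(s,b)-\eta})$ values. This gives $E(s,b)\leq S(s,b)-\eta$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
By convexity,
\[
S(1,K)\leq\int_{-1/2}^\infty(K-t)_+\,\dd t=\frac{K(K+1)+1/4}2<\frac{J+1}2,
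\]
and also $K<J$. We may therefore fix $\sigma\in(0,1/2)$ such that $s=1-\sigma$ and $b=K+\sigma$ satisfy the hypotheses of Proposition~\ref{prop:entropy}. Put
\[
N=\lceil b/s\rceil\geq2,\qquad L=\fl{P^\sigma},\qquad\Lambda=\lceil P^{K-1+\sigma/2}\rceil,\qquad\eta=\sigma/10.
\]

The \emph{cell} of $\x$ is the set of $\ba\in\R^N$ with $\fl{P^{b-js}a_j}=\fl{P^{b-js}a_j(\x)}$ for $0\leq j<N$. Distinct cells are disjoint, each has volume $P^{-S(s,b)}$, and all lie in a fixed cube $\mathcal A$. Suppose that $0\leq\vartheta(\x)\leq2$, and that $\Theta\geq0$ satisfies $\vartheta(\x)\leq\Theta(\ba)$ for all $\ba$ in the cell of $\x$. Then Corollary~\ref{cor:tail} gives
\begin{equation}\label{eq:dom}
\sum_{\x\in\Z^n\cap P\cB}\vartheta(\x)\ll P^{n+\eta}\int_{\mathcal A}\Theta(\ba)\,\dd\ba+P^{n-\gamma}.
\end{equation}
Write $g_\ba(t)=P^K\sum_{j<N}a_j(t/P)^j$. For $\ba$ in the cell of $\x$ and $0\leq t<L$, Taylor's theorem gives
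\begin{equation}\label{eq:taylor}
|F_P(\x+t\y)-g_\ba(t)|\leq C_2P^{-\sigma}
\end{equation}
with a constant $C_2$.

Let $\varphi:\R\to[-1,1]$ be constant on each interval $[m,m+1)$, $m\in\Z$. The theorem amounts to the estimate
\begin{equation}\label{eq:goal}
\sum_{\x\in\Z^n\cap P\cB}\varphi(F_P(\x))-\int_{P\cB}\varphi(F_P(\x))\,\dd\x\ll P^{n-\delta},
\end{equation}
uniformly in $\varphi$. We write $\varphi=\varphi_1+\psi$, where $\varphi_1$ is the mean of $\varphi$ on each interval $[m\Lambda,(m+1)\Lambda)$. Then $|\psi|\leq2$, and the integral of $\psi$ over any interval is $O(\Lambda)$.

\subsubsection{The contribution of $\varphi_1$}
The function $\varphi_1\circ F_P$ is constant on $\x+[0,1)^n$ unless $F_P(\x)$ is within $O(P^{K-1})$ of $\Lambda\Z$. In that case, by \eqref{eq:taylor}, the same is true of $P^Ka_0$ throughout the cell of $\x$. Such $\ba$ occupy a volume $O(P^{-\sigma/2})$ in $\mathcal A$. By \eqref{eq:dom}, the function $\varphi_1$ contributes $O(P^{n+\eta-\sigma/2}+P^{n-\gamma}+P^{n-1})$ to \eqref{eq:goal}.

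\subsubsection{The contribution of $\psi$}
The integral of $\psi\circ F_P$ is acceptable by Lemma~\ref{lem:parts}, with $\epsilon\ll\Lambda P^{-K}\ll P^{-1/2}$. In the sum we translate $\x$ by $t\y$ and average over $0\leq t<L$, at a cost of $O(LP^{n-1})$. We then use \eqref{eq:dom} with
\[
\vartheta(\x)=\Big|\frac1L\sum_{t}\psi(F_P(\x+t\y))\Big|.
\]
Since $\psi$ is constant between consecutive integers, \eqref{eq:taylor} lets us take
\[
\Theta(\ba)=\Big|\frac1L\sum_t\psi(g_\ba(t))\Big|+\frac4L\#\big\{t:\operatorname{dist}(g_\ba(t),\Z)\leq C_2P^{-\sigma}\big\}.
\]
Integrating first over $a_0$, we see that the second term has integral $O(P^{-\sigma})$.

For the first term let $t\neq t'$, and use $a_0+a_1t/P$ as a variable in place of $a_0$. With this variable and $a_2,\ldots,a_{N-1}$ fixed, $a_1$ runs over an interval. On it $g_\ba(t)$ is constant, while $g_\ba(t')$ is linear with slope $P^{K-1}(t'-t)$. Hence
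\[
\int_{\mathcal A}\psi(g_\ba(t))\psi(g_\ba(t'))\,\dd\ba\ll\frac{\Lambda}{P^{K-1}|t-t'|}\ll\frac{P^{\sigma/2}}{|t-t'|}.
\]
The square of the first term thus has integral $O(P^{-\sigma/2}\log P)$. By the Cauchy--Schwarz inequality we get $\int_{\mathcal A}\Theta\ll P^{-\sigma/5}$. As $\eta=\sigma/10$, the right side of \eqref{eq:dom} is $O(P^{n-\sigma/10}+P^{n-\gamma})$. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AM} J. S. Athreya and G. A. Margulis, Values of random polynomials at integer points. \emph{J. Mod. Dyn.} \textbf{12} (2018).

\bibitem{BH} T. B\'enard and W. He, Multislicing and effective equidistribution for random walks on some homogeneous spaces. Preprint, 2024.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, The Brascamp--Lieb inequalities: finiteness, structure and extremals. \emph{Geom. Funct. Anal.} \textbf{17} (2008).

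\bibitem{Birch} B. J. Birch, Forms in many variables. \emph{Proc. Roy. Soc. Ser. A} \textbf{265} (1962).

\bibitem{Bourgain} J. Bourgain, A quantitative Oppenheim theorem for generic diagonal quadratic forms. arXiv:1604.02087.

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three. \emph{Ann. of Math.} \textbf{184} (2016).

\bibitem{BP} T. D. Browning and S. Prendiville, Improvements in Birch's theorem on forms in many variables. \emph{J. Reine Angew. Math.} \textbf{731} (2017).

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.} \textbf{12} (1999).

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} \textbf{19} (2009).

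\bibitem{Desh} J.-M. Deshouillers, Probl\`eme de Waring avec exposants non entiers. \emph{Bull. Soc. Math. France} \textbf{101} (1973).

\bibitem{DS} K. Destagnol and E. Sofos, Rational points and prime values of polynomials in moderately many variables. arXiv:1801.03082.

\bibitem{DW} Y. Diao and L. Wurzinger, Improved bounds in Birch's theorem for forms in many variables. arXiv:2609.00757.

\bibitem{GK} A. Ghosh and V. Vinay Kumaraswamy, Some new results in quantitative Diophantine approximation. arXiv:2111.12069.

\bibitem{GGL} L. Guo, V. Z. Guo and L. Lu, The Piatetski-Shapiro prime number theorem. arXiv:2505.10391.

\bibitem{HL} M. Hase-Liu, Birch's theorem over function fields with quadratically many variables. arXiv:2608.27285.

\bibitem{HS} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures. \emph{Ann. of Math.} \textbf{175} (2012).

\bibitem{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}. Progr. Math. \textbf{42}, Birkh\"auser, 1983.

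\bibitem{KY} D. Kelmer and S. Yu, Values of random polynomials in shrinking targets. arXiv:1812.04541.

\bibitem{Lieb} E. H. Lieb, Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.} \textbf{102} (1990).

\bibitem{PS} I. I. Piatetski-Shapiro, On the distribution of prime numbers in sequences of the form $[f(n)]$. \emph{Mat. Sbornik} \textbf{33} (1953).

\bibitem{Schindler} D. Schindler, Diophantine inequalities for generic ternary diagonal forms. \emph{Int. Math. Res. Not.} (2020).

\bibitem{Wooley} T. D. Wooley, Nested efficient congruencing and relatives of Vinogradov's mean value theorem. \emph{Proc. Lond. Math. Soc.} \textbf{118} (2019).

\end{thebibliography}

\end{document}
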